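\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\eps}{\varepsilon}
\newcommand{\thr}{\mathrm{th}}

\begin{document}

\title{Exact Coulomb Spectrum of Scalar Bosons near a Cosmic String and a Global Monopole in Rainbow Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bound states of a scalar boson with scalar, vector and nonminimal Coulomb couplings are determined exactly in the rainbow deformation of a spacetime with a cosmic string and a global monopole. This spectrum had been studied for two choices of rainbow functions, numerically or by neglecting some couplings. We give every level in closed parametric form, for arbitrary rainbow functions and couplings. For a class of rainbow functions containing the usual ones, we count the particle levels and prove that the deformation lowers them; uniqueness and monotonicity extend to non-Coulomb potentials. For the two standard choices we obtain a convergent series for the energy, with an error bound, and show that no formula in radicals exists. For $f=g=1/(1-x)$, with an attractive scalar coupling and subcritical vector couplings, the deformation weakens the binding, contrary to the earlier interpretation. For $f=1$, $g=\sqrt{1-x^2}$, there are four regimes, in which the Rydberg series persists, changes its exponent, accumulates at the rainbow scale, or terminates.
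\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A cosmic string removes a wedge from the space around it \cite{Vilenkin}, and a global monopole removes a solid angle \cite{Barriola}. A particle bound near either defect feels the deficit through its centrifugal barrier. The Klein--Gordon equation with Coulomb couplings has been solved for each defect separately \cite{Oliveira,Neto} and for the two together \cite{Barbosa2025}. In all these cases the energies are roots of a quadratic equation.

In rainbow gravity \cite{Magueijo} the metric varies with the energy of the probe, and the wave equation becomes one with energy-dependent potentials \cite{Formanek}. For a cosmic string, Santos \emph{et al.} \cite{Santos2020} treated a vector Coulomb potential with two pairs of rainbow functions, one of them numerically. Mustafa \cite{Mustafa} solved a Coulomb-like problem generated by a magnetic field for four pairs, and observed that the rainbow scale can bound the energies from above. In that problem the Coulomb strength and the centrifugal index do not depend on the energy.

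The closest work to ours is that of Barbosa, Zamperlini and Santos \cite{Barbosa2026}, who combined both defects, four Coulomb couplings and the rainbow deformation. Here the Coulomb strength and the centrifugal index both depend on the energy. They derived an implicit spectral equation and considered two pairs of rainbow functions. For each pair they tabulated six levels at one set of couplings, and they found approximate formulas by dropping terms. The computed energies decrease with the rainbow parameter, which they interpreted as stronger binding. Their analysis leaves open how many levels there are, for which couplings they exist, and whether this trend is general.

In this work we answer these questions without approximation. We first give all levels in closed parametric form (Result~\ref{r:exact}). We then count the particle levels and prove their monotonicity, for all real couplings and a whole class of rainbow functions (Results~\ref{r:count} and~\ref{r:tower}). We also obtain a convergent series that covers the range tabulated in Ref.~\cite{Barbosa2026} (Result~\ref{r:series}) and an extension to other potentials (Result~\ref{r:general}). For the first pair of rainbow functions, the conclusion about the binding turns out to be reversed (Result~\ref{r:I}). For the second pair we find three further spectral regimes (Result~\ref{r:II}). For neither pair can the parametric solution be replaced by a formula in radicals (Result~\ref{r:radicals}).

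Our methods have precedents in the undeformed theory. Monotonicity of Klein--Gordon levels with respect to the potential was studied by Hall and Aliyu \cite{HallAliyu}. Hall and Harb \cite{HallHarb} used the idea of solving for a coupling in terms of the energy. The min--max argument of Sec.~\ref{sec:general} follows the variational theory of operator functions \cite{Eschwe,Langer}.

Sections~\ref{sec:metric}--\ref{sec:coulomb} recall the model of Ref.~\cite{Barbosa2026} in convenient variables. Section~\ref{sec:bound} derives the general results. Sections~\ref{sec:I} and~\ref{sec:II} apply them to the two pairs of rainbow functions, and Sec.~\ref{sec:end} concludes.

\section{Double defect spacetime and rainbow functions}\label{sec:metric}

In Planck units the line element is
\begin{equation}
ds^2=-\frac{dt^2}{f^2(x)}+\frac{dr^2+\beta^2r^2(d\theta^2+\alpha^2\sin^2\theta\,d\phi^2)}{g^2(x)},
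\end{equation}
where $\alpha>0$ describes the string and $\beta>0$ the monopole. The rainbow functions are positive, with $f(0)=g(0)=1$. For a boson of mass $M>0$ and energy $\eps$ we write
\begin{equation}
x=\lambda\eps,\qquad \lambda=\xi/\eps_p\ge0,\qquad \Lambda=\lambda M,
\end{equation}
with $\xi$ the rainbow parameter and $\eps_p$ the Planck energy. It is convenient to work with
\begin{equation}
a(x)=1/f(x),\qquad b(x)=g(x)/f(x).
\end{equation}

We call the rainbow functions \emph{monotone} if $a$ and $b$ are positive, $C^2$ and nonincreasing on an interval $0\le x<x_*\le\infty$. Positive energies are then restricted to $x<x_*$. The two choices of Ref.~\cite{Barbosa2026},
\begin{align}
\text{Case I:}&\quad a=1-x,\quad b=1,\\
\text{Case II:}&\quad a=1,\quad b=\sqrt{1-x^2},
\end{align}
are monotone with $x_*=1$. The other common pairs $(f,g)=(1,\sqrt{1-x})$, $((e^x-1)/x,1)$ and $(1/(1-x),1)$ are monotone as well.

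The positive continuum starts at the threshold $\eps_\thr$ defined by
\begin{equation}
\eps_\thr=Ma(\lambda\eps_\thr).
\end{equation}
For monotone functions this equation has at most one solution with $0\le\lambda\eps_\thr<x_*$. A subscript ``th'' denotes evaluation at that solution.

\section{Klein--Gordon equation}\label{sec:KG}

With $\mathcal D^{(\pm)}_\mu=\partial_\mu\pm X_\mu-ieA_\mu$, the field obeys
\begin{equation}
-\frac{1}{\sqrt{-g}}\mathcal D^{(+)}_\mu\big(g^{\mu\nu}\sqrt{-g}\,\mathcal D^{(-)}_\nu\psi\big)+(M+V_s)^2\psi=0.
\end{equation}
The nonzero potentials $V_s$, $A_t$, $X_t$ and $X_r$ are real functions of $r$. Setting $\psi=r^{-1}u(r)\Theta(\theta)e^{im\phi-i\eps t}$ gives the angular eigenvalue $l_\alpha(l_\alpha+1)$, where $l_\alpha=l+|m|(1/\alpha-1)$ and $l\ge|m|$. The radial equation of Ref.~\cite{Barbosa2026}, multiplied by $b^2$, is
\begin{equation}\label{radial}
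\big[b^2H+a^2(M+V_s)^2-(\eps+eA_t)^2-X_t^2\big]u=0,
\end{equation}
where
\begin{equation}
H=-\frac{d^2}{dr^2}+X_r'+\frac{2X_r}{r}+X_r^2+\frac{l_\alpha(l_\alpha+1)}{\beta^2r^2}.
\end{equation}
The quadratic form of $H$ is
\begin{equation}
\mathfrak h[u]=\Big\|u'-\frac ur-X_ru\Big\|^2+\frac{l_\alpha(l_\alpha+1)}{\beta^2}\Big\|\frac ur\Big\|^2,
\end{equation}
with the norm of $L^2(0,\infty)$. The deformation therefore only rescales two nonnegative operators. From now on $l$ and $m$ are fixed.

\section{Generalized Coulomb potentials}\label{sec:coulomb}

We take $A_t=\gamma_t/r$, $V_s=\gamma_s/r$, $X_t=\delta_t/r$ and $X_r=\delta_r/r$, and define the constants
\begin{gather}
s=-\gamma_s,\qquad v=e\gamma_t,\qquad w^2=v^2+\delta_t^2,\\
\chi=\Big(\delta_r+\frac12\Big)^2+\frac{l_\alpha(l_\alpha+1)}{\beta^2}\ge0.
\end{gather}
Positive $s$ and $v$ attract a particle of positive energy. The defects enter only through $\chi$. We also need the energy-dependent quantities
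\begin{equation}
\begin{aligned}
\sigma&=sa, & k&=\chi b^2-w^2,\\
D&=M^2a^2-\eps^2,\quad & Z&=Msa^2+v\eps.
\end{aligned}
\end{equation}
Equation~\eqref{radial} becomes
\begin{equation}\label{whit}
u''=\Big(\frac{D}{b^2}-\frac{2Z}{b^2r}+\frac{\gamma^2-\frac14}{r^2}\Big)u,\quad
\gamma=\frac{\sqrt{k+\sigma^2}}{b}.
\end{equation}

As in Ref.~\cite{Barbosa2026}, we keep the solution that is regular at the origin. A \emph{bound state} is thus a square-integrable solution with $\gamma>0$ and $u\sim r^{1/2+\gamma}$ as $r\to0$. For $D>0$ the regular solution is
\begin{equation}\label{wave}
u=r^{\frac12+\gamma}e^{-\kappa r}\,{}_1F_1\big(\tfrac12+\gamma-\mu,\,1+2\gamma;\,2\kappa r\big),
\end{equation}
where $\kappa=\sqrt D/b$ and $\mu=Z/(b\sqrt D)$.

\section{Scattering poles and bound states}\label{sec:bound}

For $D\le0$ the regular solution oscillates without decaying, or grows, so there is no bound state. For $D>0$ the function \eqref{wave} decays exactly when the hypergeometric series terminates. The condition is
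\begin{equation}\label{quant}
\nu\equiv\frac{Z}{b\sqrt D}-\gamma=n,\qquad n=N+\tfrac12,
\end{equation}
where $N=0,1,2,\dots$ is the number of nodes. These are the poles of the partial-wave $S$-matrix, which is proportional to $\Gamma(\frac12+\gamma-\mu)/\Gamma(\frac12+\gamma+\mu)$. Equation~\eqref{quant} is Eq.~(27) of Ref.~\cite{Barbosa2026}, and it is our starting point.

\subsection{Exact solution}

We take $x$, instead of $\lambda$, as the independent variable. At fixed $x$ the numbers $a$, $b$ and $\gamma$ are known, and the problem is a rescaled copy of the undeformed one. Put
\begin{equation}
c=\frac{\eps}{Ma},\qquad S=\sqrt{1-c^2},
\end{equation}
and
\begin{equation}\label{UW}
U=nb+\sqrt{k+\sigma^2},\qquad W=\sqrt{U^2+v^2-\sigma^2}.
\end{equation}
Since $Z/\sqrt D=(\sigma+vc)/S$, Eq.~\eqref{quant} is equivalent to
\begin{equation}\label{line}
US=\sigma+vc,\qquad c^2+S^2=1,\qquad S>0.
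\end{equation}
The first two equations describe a line and a circle in the $(c,S)$ plane. They meet if and only if $W^2\ge0$, at the points
\begin{equation}\label{CS}
C_\pm=\frac{-\sigma v\pm UW}{U^2+v^2},\qquad
S_\pm=\frac{\sigma U\pm vW}{U^2+v^2}.
\end{equation}
Recovering $\lambda$ from $x=\lambda\eps$, we obtain the following.

\begin{result}\label{r:exact}
For any positive rainbow functions and any real couplings, the nonzero levels with $N$ nodes are exactly the points with $\lambda\ge0$ of the curves
\begin{equation}\label{param}
\eps=Ma(x)C_\pm(x),\qquad \lambda=\frac{x}{Ma(x)C_\pm(x)}.
\end{equation}
Here $x$ runs over the values for which $k+\sigma^2>0$, $W^2\ge0$, $S_\pm>0$ and $C_\pm\ne0$.
\end{result}

At $x=0$ this is the spectrum of Ref.~\cite{Barbosa2025}. The condition $S_\pm>0$ removes the spurious roots produced by squaring.

The meaning of the two signs follows from Eq.~\eqref{CS}, which gives
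\begin{equation}\label{ident}
v+\sigma C_\pm=\pm WS_\pm,\qquad UC_\pm+vS_\pm=\pm W.
\end{equation}
With the Coulomb expectation value $\langle1/r\rangle=\kappa/\mu$, the second identity yields $\langle\eps+eA_t\rangle=\pm MaW/U$. The sign is therefore that of the usual Klein--Gordon charge. By the first identity it is also the sign of
\begin{equation}
M(v+\sigma c)=Mv+s\eps,
\end{equation}
an expression free of the rainbow functions. We call a bound state a \emph{particle level} if $\eps>0$ and $Mv+s\eps>0$.

The vector couplings are called \emph{subcritical} at a given energy if $k>0$. In that case
\begin{equation}\label{P}
P\equiv U^2-\sigma^2=n^2b^2+2nb\sqrt{k+\sigma^2}+k
\end{equation}
is positive. Then $U^2W^2=(P+\sigma^2)(P+v^2)>\sigma^2v^2$, so $C_+>0>C_-$. This argument holds for any real $n>0$, and hence
\begin{equation}\label{sign}
k>0,\ \nu>0\quad\Longrightarrow\quad \eps\,(Mv+s\eps)>0.
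\end{equation}

\subsection{Number and ordering of the levels}

Regard $\nu$ as a function of three independent variables $\eps$, $a$ and $b$. Direct differentiation gives
\begin{equation}\label{de}
\partial_\eps\nu=\frac{vD+\eps Z}{bD^{3/2}}=\frac{Ma^2(Mv+s\eps)}{bD^{3/2}},
\end{equation}
together with
\begin{align*}
\partial_a\nu&=a\Big(\frac{2Ms}{b\sqrt D}-\frac{\mu M^2}{D}-\frac{s^2}{b^2\gamma}\Big),\\
\partial_b\nu&=-\frac\mu b+\frac{\gamma^2-\chi}{b\gamma}.
\end{align*}
Substituting $\mu=\nu+\gamma$ and completing a square, we find
\begin{align}
\partial_a\nu&=-a\Big[\frac{\nu M^2}{D}+\frac1\gamma\Big(\frac{\gamma M}{\sqrt D}-\frac sb\Big)^2\Big],\label{da}\\
\partial_b\nu&=-\frac1b\Big(\nu+\frac\chi\gamma\Big).\label{db}
\end{align}
Both are negative wherever $\nu>0$, whatever the couplings. For monotone rainbow functions the total derivative at such a point is
\begin{equation}\label{total}
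\frac{d\nu}{d\eps}=\partial_\eps\nu+\lambda G,\quad
G=a'\partial_a\nu+b'\partial_b\nu\ge0.
\end{equation}

Particle levels lie in the set $I$ of energies $\eps>0$ with $x<x_*$ and
\begin{equation}\label{I}
\eps<Ma,\quad \chi b^2+s^2a^2>w^2,\quad Mv+s\eps>0.
\end{equation}
Each inequality defines an interval, because $a$ and $b$ are nonincreasing. So $I$ is either empty, in which case there are no particle levels, or an open interval $(\eps_1,\eps_2)$.

By Eqs.~\eqref{de} and \eqref{total}, $d\nu/d\eps>0$ at every point of $I$ where $\nu>0$. Once $\nu$ is positive it therefore increases strictly up to $\eps_2$. It follows that $\max(\nu,0)$ has limits $\nu_1\le\nu_2\le\infty$ at the two ends of $I$, and that it takes each value between them exactly once. Implicit differentiation of $\nu=n$, together with $\partial_\chi\nu=-1/(2\gamma)$, gives the dependence on the parameters.

\begin{result}\label{r:count}
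Take monotone rainbow functions and any real couplings. There is exactly one particle level $\eps_N$ with $N$ nodes if
\begin{equation}
\nu_1<N+\tfrac12<\nu_2,
\end{equation}
and there is none otherwise. The levels increase strictly with $N$ and with $\chi$, and
\begin{equation}\label{flow}
\frac{d\eps_N}{d\lambda}=-\frac{\eps_NG}{\partial_\eps\nu+\lambda G}\le0,\qquad
\frac{d(\lambda\eps_N)}{d\lambda}>0.
\end{equation}
The first inequality is strict unless $a'=b'=0$ at $x=\lambda\eps_N$.
\end{result}

Thus the deformation lowers the particle levels, while the angular deficits, which increase $\chi$, raise them.

The condition on the charge cannot be dropped. For $\chi=1/4$, $\delta_t=0$ and $s=-v=2$ there is a nodeless level $\eps=3M/5$ at $\lambda=0$, and it has $Mv+s\eps<0$. For this level $\partial_\eps\nu<0$, so a small deformation \emph{raises} it in both Cases I and II.

The count becomes explicit if the threshold exists and $k_\thr>0$. Then $k>0$ on all of $[0,\eps_\thr]$. By \eqref{sign}, every point of $(0,\eps_\thr)$ with $\nu>0$ belongs to $I$. At $\eps=0$ we have $\nu=s-\sqrt{k+s^2}<0$. At the threshold,
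\begin{equation}\label{slope}
\frac{dD}{d\eps}=-2\eps_\thr(1-\Lambda a'_\thr)<0,\quad Z=\eps_\thr(sa_\thr+v).
\end{equation}
Hence $\nu$ tends to $+\infty$, $-\gamma_\thr$ or $-\infty$ according as $sa_\thr+v$ is positive, zero or negative. In the last two cases $\nu$ is never positive, since it could not decrease afterwards.

In the first case all $N$ occur, and the binding energies $B_N=\eps_\thr-\eps_N$ tend to zero. By Eq.~\eqref{slope}, $\mu^{-2}=b^2D/Z^2=B_N/R+O(B_N^2)$, with $R$ given below. Also $\mu=n+\gamma_\thr+O(B_N)$. Combining the two expansions gives the next statement.

\begin{result}\label{r:tower}
Take monotone rainbow functions with a threshold at which $\chi b_\thr^2>w^2$. If $sa_\thr+v\le0$, there is no bound state of positive energy. If $sa_\thr+v>0$, there is exactly one for every $N\ge0$. It is a particle level, and
\begin{gather}
B_N=\frac{R}{(N+\frac12+\gamma_\thr)^2}+O(N^{-4}),\\
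R=\frac{\eps_\thr(sa_\thr+v)^2}{2b_\thr^2(1-\Lambda a'_\thr)}.\label{R}
\end{gather}
\end{result}

If $f$ and $g$ are even, Eq.~\eqref{quant} is invariant under $(\eps,v)\to(-\eps,-v)$. Results~\ref{r:count} and~\ref{r:tower} then describe the negative energies as well.

\subsection{Convergent series for the energies}

In Cases I and II the parameter $x$ can be eliminated by a series. Assume $\chi>w^2$ and set
\begin{equation}
\rho=\begin{cases}1/\sqrt2&\text{in Case I},\\ \sqrt{1-w^2/\chi}&\text{in Case II}.\end{cases}
\end{equation}
Let $\Lambda_0=\rho$ if $sv\ge0$, and $\Lambda_0=\rho/\sqrt2$ otherwise.

In terms of $y=x/a(x)$ we have $a=1/(1+y)$ in Case I and $b^2=1-y^2$ in Case II. For $\Lambda<\Lambda_0$, a positive level has $y=\Lambda c\in[0,\rho)$, where $k>0$. It therefore solves
\begin{equation}\label{fixed}
y=\Lambda C_+.
\end{equation}

We now bound $C_+$ in the complex disc $|y|<\rho$. There $a^2$, $b^2$ and $k$ have positive real parts, and their nonzero imaginary parts have a common sign. After complex conjugation if necessary, they lie in the closed first quadrant $Q$. The principal roots $a$, $b$ and $\sqrt{k+\sigma^2}$ then have arguments in $[0,\pi/4)$. By Eq.~\eqref{P}, the numbers $P$, $U^2=P+\sigma^2$ and $W^2=P+v^2$ lie in $Q$ and have positive real parts. In particular, $C_+$ is analytic in the disc.

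Any $z_1,z_2\in Q$ satisfy $|z_1+z_2|^2\ge|z_1|^2+|z_2|^2$, and hence $|z_1|+|z_2|\le\sqrt2\,|z_1+z_2|$. The Cauchy--Schwarz inequality and the identity $W^2+\sigma^2=U^2+v^2$ give
\begin{align}
|UW-\sigma v|^2&\le(|U|^2+v^2)(|W|^2+|\sigma|^2)\nonumber\\
&\le2|U^2+v^2|^2.
\end{align}
Thus $|C_+|\le\sqrt2$. If $sv\ge0$, both $UW$ and $\sigma v$ lie in $Q$, and we have the better bound
\begin{equation}
|C_+|=\frac{|P|}{|UW+\sigma v|}\le\frac{|P|}{|U||W|}\le1.
\end{equation}

By Rouch\'e's theorem, Eq.~\eqref{fixed} has exactly one root in the disc for every complex $\Lambda$ with $|\Lambda|<\Lambda_0$. The root is simple, so it is analytic in $\Lambda$. The energy $\eps=MaC_+$ is then analytic too, and $|\eps|\le\sqrt2M/(1-1/\sqrt2)<5M$. Its Taylor coefficients follow from Lagrange's inversion formula \cite{WW} applied to $x=\Lambda aC_+$, since $\eps=Mx/\Lambda$. Cauchy's estimate bounds the remainder.

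\begin{result}\label{r:series}
In Cases I and II, with $\chi>w^2$ and $\Lambda<\Lambda_0$, every positive level is given by
\begin{equation}\label{series}
\eps_N=M\sum_{j=0}^\infty\frac{\Lambda^j}{(j+1)!}\,
\frac{d^j}{dx^j}\big[a(x)C_+(x)\big]^{j+1}\Big|_{x=0}.
\end{equation}
Stopping at $j=J$ leaves an error of at most $5M(\Lambda/\Lambda_0)^{J+1}/(1-\Lambda/\Lambda_0)$, uniformly in $N$.
\end{result}

The tables of Ref.~\cite{Barbosa2026} have $\Lambda\le0.6$. For their couplings $\Lambda_0>0.70$ in Case I and $\Lambda_0>0.96$ in Case II, so the series converges for every entry.

\subsection{Other potentials and complex energies}\label{sec:general}

Uniqueness and monotonicity do not rely on exact solvability. Let the four potentials be $C^1$ functions of any sign, bounded in modulus by a constant times $1/r$. This includes the Yukawa, Hulth\'en and Woods--Saxon forms. Bound states are now solutions of Eq.~\eqref{radial} in the Sobolev space $H_0^1(0,\infty)$. Define
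\begin{equation}
\mathfrak k_b[u]=b^2\mathfrak h[u]-\|eA_tu\|^2-\|X_tu\|^2.
\end{equation}
We take monotone rainbow functions with a threshold, and assume that for some $\eta>0$
\begin{equation}\label{hardy}
\mathfrak k_{b_\thr}[u]\ge\eta\,\|u/r\|^2\quad\text{for all }u\in H_0^1.
\end{equation}
For Coulomb potentials, Hardy's inequality shows that this is the condition $k_\thr>0$.

For $\|u\|=1$ the quadratic form of Eq.~\eqref{radial} is
\begin{equation}\label{form}
\mathfrak t_\eps[u]=\mathfrak k_b[u]+a^2\omega-2p\eps-\eps^2,
\end{equation}
where $\omega=\|(M+V_s)u\|^2$ and $p=\langle u,eA_tu\rangle$. By \eqref{hardy} and Hardy's inequality, $\mathfrak k_b[u]$ is equivalent to $\|u'\|^2$, uniformly for $0\le\eps\le\eps_\thr$. The form $\mathfrak t_\eps$ is therefore closed on $H_0^1$, and its min--max values $\tau_0(\eps)\le\tau_1(\eps)\le\cdots$ are continuous in $\eps$.

On functions supported near the origin the lower bound of $\mathfrak t_\eps$ tends to $+\infty$, by \eqref{hardy}. On functions supported near infinity it tends to $D$. The essential spectrum thus starts at $D$, which is positive below the threshold. By Sturm's oscillation theorem \cite{Weidmann}, an energy $\eps\in(0,\eps_\thr)$ is a level with $N$ nodes exactly when $\tau_N(\eps)=0$. Moreover $\tau_N(0)>0$, because $\mathfrak t_0[u]>0$ for all $u$ and the essential spectrum at $\eps=0$ starts at $M^2$.

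For each $u$ the function
\begin{equation}
\frac{\mathfrak t_\eps[u]}{\eps}+\eps=\frac{\mathfrak k_b[u]+a^2\omega}{\eps}-2p
\end{equation}
is nonincreasing in $\eps$. By the min--max principle the same is true of $\tau_N(\eps)/\eps+\eps$. So $\tau_N(\eps)/\eps$ decreases strictly and vanishes at most once. Decreasing $a$ or $b$ cannot raise $\mathfrak t_\eps$, $\tau_N$ or the threshold. It therefore cannot lengthen the interval on which $\tau_N>0$.

Finally, let $u\in H_0^1$ solve Eq.~\eqref{radial} at a complex energy. Then the expression \eqref{form} vanishes. In Cases I and II respectively, this reads
\begin{align}
(\lambda^2\omega-1)\eps^2-2(\lambda\omega+p)\eps+\mathfrak k_1+\omega&=0,\\
(1+\lambda^2\mathfrak h)\eps^2+2p\eps-(\mathfrak k_1+\omega)&=0.
\end{align}
The coefficients are real and $\mathfrak k_1>0$. The second equation has only real roots. A nonreal root of the first has $|\eps|^2=(\mathfrak k_1+\omega)/(\lambda^2\omega-1)$, which forces $\lambda^2\omega>1$ and $\lambda|\eps|>1$.

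\begin{result}\label{r:general}
Under condition \eqref{hardy} there is at most one positive level $\eps_N$ with $N$ nodes. Set $\eps_N=\eps_\thr$ if there is none. If a second deformation satisfies the same assumptions and has $\hat a\le a$ and $\hat b\le b$ at each energy in $[0,\hat\eps_\thr]$, then $\hat\eps_N\le\eps_N$ for all $N$. In Cases I and II there is no $H_0^1$ mode of nonreal energy with $|x|\le1$.
\end{result}

\section{Case I: $f=g=\frac{1}{1-x}$}\label{sec:I}

Here $k=\chi-w^2$ is constant, and we assume $k>0$. In terms of $c$,
\begin{equation}\label{Ic}
a=\frac1{1+\Lambda c},\quad \eps=\frac{Mc}{1+\Lambda c},\quad \eps_\thr=\frac M{1+\Lambda}.
\end{equation}

\subsection{Spectrum and binding energies}

Result~\ref{r:tower} applies for every $\Lambda$ and gives the existence condition $s+(1+\Lambda)v>0$. The levels decrease with $\lambda$, but so does the threshold. The binding energy is their difference,
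\begin{equation}\label{B}
B_N=\frac{M(1-c)}{(1+\Lambda)(1+\Lambda c)}.
\end{equation}

To follow it, write $\nu=(\sigma+vc)/S-\sqrt{k+\sigma^2}$ as a function of $c$ and $a$. For $s\ge0$,
\begin{equation}\label{Ider}
\frac{\partial\nu}{\partial c}\Big|_a=\frac{v+\sigma c}{S^3},\quad
\frac{\partial\nu}{\partial a}\Big|_c=\frac sS-\frac{s\sigma}{\sqrt{k+\sigma^2}}\ge0.
\end{equation}
On a positive level the first derivative is positive, by \eqref{sign}. By Eq.~\eqref{flow}, $a=1-\lambda\eps_N$ decreases as $\lambda$ grows. To keep $\nu=n$, the variable $c$ must increase if $s>0$ and stay constant if $s=0$. Equation~\eqref{B} then shows that $B_N$ and $B_N/\eps_\thr$ decrease strictly. Replacing $c$ by its value at $\lambda=0$ gives an upper bound on $B_N$.

The same derivatives settle the negative energies when $s\ge0$ and $\Lambda<1$. These correspond to $-1<c<0$. Wherever $\nu>0$, we have $v+\sigma c<0$ by \eqref{sign}. Since $da/dc\le0$, Eq.~\eqref{Ider} gives $d\nu/dc<0$ there. Also $\nu<0$ at $c=0$. As $c\to-1$, $\nu$ tends to $+\infty$ if $s/(1-\Lambda)>v$, and it is eventually negative otherwise. The counting argument of Result~\ref{r:tower} therefore applies. The formula for $d\eps_N/d\lambda$ in Eq.~\eqref{flow} remains valid, now with $\eps_N<0$, $G>0$ and a negative denominator.

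\begin{result}\label{r:I}
In Case I let $\chi>w^2$.

(i) There is one positive level for each $N$ if $s+(1+\Lambda)v>0$, and none otherwise.

(ii) If $s\ge0$, both $B_N$ and $B_N/\eps_\thr$ decrease strictly with $\lambda$ as long as the level exists, and
\begin{equation}
B_N(\lambda)\le\frac{B_N(0)}{(1+\lambda M)\,(1+\lambda\eps_N(0))}.
\end{equation}
For $\lambda>0$, equality holds exactly when $s=0$.

(iii) If $s\ge0$ and $\Lambda<1$, there is one negative level for each $N$ if $s>(1-\Lambda)v$, and none otherwise. These levels decrease strictly with $\lambda$.
\end{result}

Part (ii) reverses the interpretation in Ref.~\cite{Barbosa2026}, where the shift of the threshold was not subtracted. Table I of that work lists $\eps=0.5952$, $0.5767$ and $0.5048$ for $N=0$, $l=1$, $M=1$ and $\Lambda=0.1$, $0.2$ and $0.6$. The corresponding thresholds are $0.9091$, $0.8333$ and $0.6250$. The binding energies are therefore $0.314$, $0.257$ and $0.120$, and they decrease.

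Part (i) shows that the deformation can also decide whether binding occurs. For $s>-v>0$ the whole positive series disappears at $\Lambda=s/|v|-1$. For $-s\ge v>0$ the undeformed problem has no bound state, but infinitely many appear once $\Lambda>|s|/v-1$.

Part (iii) needs the assumption $s\ge0$. Take $s=-0.1$, $v=-5$, $k=1$ and $\Lambda=0.99$. Then $\nu$ is negative at both ends of $-1<c<0$, while $\nu>2$ at $c=-3/5$. So there are at least two nodeless negative levels.

\subsection{Analytical form of the levels}

The positive levels of Eq.~\eqref{param} are
\begin{equation}
\eps=M(1-x)\,\frac{UW-sv(1-x)}{U^2+v^2},\qquad\lambda=\frac x\eps,
\end{equation}
with $U=n+\sqrt{k+s^2(1-x)^2}$. As a check, take the parameters of Ref.~\cite{Barbosa2026}: $\alpha=\beta=0.8$, $s=3.85$, $v=0.1$, $\delta_r=0.5$, $\delta_t=0.6$ and $M=l=m=1$. Substituting $N=0$ and $x=0.3029$ gives $U\approx3.9968$ and $W\approx2.9633$. Hence $\eps\approx0.5048$ at $\lambda\approx0.600$, which is the tabulated value.

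Equations~\eqref{de}, \eqref{da} and \eqref{flow} give the first terms of the series,
\begin{equation}
\frac{\eps_N(\lambda)}{\eps_N(0)}=1-\frac\Lambda W\Big[n+\frac{(\gamma-sS_+)^2}{\gamma}\Big]+O(\Lambda^2),
\end{equation}
with the coefficient evaluated at $x=0$. The approximate Eq.~(32) of Ref.~\cite{Barbosa2026} amounts to setting $a=1$ in $Z$ and $\gamma$. It is exact for $s=0$. For $v=0$, however, it overestimates the constant $R$ by the factor $(1+\Lambda)^4$, no matter how small $s$ is.

One may ask whether $x$ can be eliminated by radicals. Take $M=\lambda=1$, $s=4$, $v=\delta_t=0$, $N=0$ and $\chi=17/4$. This value of $\chi$ arises for $l=1$, $m=0$, $\delta_r=0$ and $\beta^2=1/2$. The level exists by Result~\ref{r:I}.

With $z=\sqrt{1-2\eps}$ we have $a=(1+z^2)/2$ and $\mu=4a^2/z$. The equation $(\mu-\frac12)^2=\frac{17}{4}+16a^2$ becomes
\begin{equation}\label{octic}
z^8-z^5-2z^4-2z^3-4z^2-z+1=0.
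\end{equation}
Removing the factor $z+1$, we see that $z$ is a root of
\begin{equation}
p_7(z)=z^7-z^6+z^5-2z^4-2z^2-2z+1.
\end{equation}

This polynomial is irreducible over $\mathbb Q$, by the prime-value argument \cite{Murty}. For $|z|\ge2$ the lower terms of Eq.~\eqref{octic} have total modulus at most $\frac{99}{256}|z|^8$, so all roots satisfy $|z|<2$. Each nonconstant monic integer factor of $p_7$ thus has modulus greater than $2$ at $z=-4$. But $|p_7(-4)|=22039$ is prime.

By a theorem of Galois \cite{Cox}, if an irreducible polynomial of prime degree is solvable by radicals, then any two of its roots generate all the others. Since $p_7(\pm1)=-4$ and $p_7(0)=1$, two roots are real, so solvability would make all seven real. This is impossible, because the sum of their squares is $1-2=-1$. Therefore neither $z$ nor $\eps$ is expressible by radicals.

\section{Case II: $f=1$, $g=\sqrt{1-x^2}$}\label{sec:II}

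These functions are even, so it suffices to consider positive energies. Result~\ref{r:count} covers all couplings. We make it explicit for attractive ones, assuming
\begin{equation}\label{attr}
s\ge0,\quad v\ge0,\quad s+v>0,\quad\chi>w^2.
\end{equation}

\subsection{Spectrum and binding energies}

With $q=s^2-w^2$ we can write
\begin{equation}\label{IInu}
\nu=\frac{h(\eps)-\sqrt{\chi b^2+q}}{b},\quad h(\eps)=\frac{Ms+v\eps}{\sqrt{M^2-\eps^2}}.
\end{equation}
For $\lambda>0$ the interval \eqref{I} is $I=(0,\min(M,\eps_c))$, where
\begin{equation}
\eps_c=\begin{cases}\lambda^{-1},&q\ge0,\\ \lambda^{-1}\sqrt{1-|q|/\chi},&q<0.\end{cases}
\end{equation}
Since $\nu(0)<0$, we have $\nu_1=0$. Only the upper end of $I$ remains to be examined, and there are four possibilities.

If $\Lambda<1$ and $\eps_c\ge M$, then $\gamma$ stays bounded as $\eps\to M$, and $\nu^2\sim M(s+v)^2/[2(1-\Lambda^2)(M-\eps)]$.

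If $\Lambda=1$ and $q\ge0$, then $b$ and $D$ vanish together. Now $h/b=(s+vc)/(1-c^2)$ dominates $\gamma=O((1-c)^{-1/2})$, so $\nu\sim M(s+v)/[2(M-\eps)]$.

If $\Lambda>1$ and $q\ge0$, then $b$ vanishes first, and $\nu\sim\Delta/\sqrt{2(1-\lambda\eps)}$ with
\begin{equation}
\Delta=\frac{s\Lambda+v}{\sqrt{\Lambda^2-1}}-\sqrt q.
\end{equation}
Here $q\ge0$ and \eqref{attr} force $s>0$, so $\Delta>s-\sqrt q\ge0$.

If $q<0$ and $\eps_c<M$, then $\gamma$ vanishes first, at $b^2=|q|/\chi$, and $\nu_2$ is finite. Setting $\nu=N+\frac12$ in each of the four situations gives the classification.

\begin{result}\label{r:II}
In Case II, with $\lambda>0$ and \eqref{attr}, exactly one of the following holds.

(i) If $\Lambda<1$ and $\chi(1-\Lambda^2)+q\ge0$, every $N$ occurs once, and as $N\to\infty$
\begin{equation}
M-\eps_N\sim\frac{M(s+v)^2}{2(1-\Lambda^2)N^2}.
\end{equation}

(ii) If $\Lambda=1$ and $q\ge0$, every $N$ occurs once, and
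\begin{equation}
M-\eps_N\sim\frac{M(s+v)}{2N}.
\end{equation}

(iii) If $\Lambda>1$ and $q\ge0$, every $N$ occurs once, and
\begin{equation}
\frac1\lambda-\eps_N\sim\frac{\Delta^2}{2\lambda N^2}.
\end{equation}

(iv) If $q<0$ and $\chi(1-\Lambda^2)+q<0$, there are finitely many positive levels, one for each $N$ with
\begin{equation}
N+\tfrac12<h(\eps_c)\sqrt{\chi/|q|}.
\end{equation}

In all four regimes the levels decrease strictly with $\lambda$.
\end{result}

For $\Lambda<1$ the threshold stays at $M$. In this case the deformation does strengthen the binding, as the numerical results of Ref.~\cite{Barbosa2026} indicated. In regime (ii) all levels share the decay rate $\kappa=M$. In regime (iv) the index $\gamma$ is imaginary above $\eps_c$. This is the fall to the center \cite{Case}, and here it removes the highly excited regular states first.

\subsection{Analytical form of the levels}

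The particle levels of Eq.~\eqref{param} are
\begin{equation}
\eps=M\,\frac{U\sqrt{U^2+v^2-s^2}-sv}{U^2+v^2},\qquad\lambda=\frac x\eps,
\end{equation}
with $U=n\sqrt{1-x^2}+\sqrt{\chi(1-x^2)+q}$. Equations~\eqref{de}, \eqref{db} and \eqref{flow} give
\begin{equation}
\frac{\eps_N(\lambda)}{\eps_N(0)}=1-\frac{\Lambda^2C_+S_+^2}{2W}\Big(n+\frac\chi\gamma\Big)+O(\Lambda^4),
\end{equation}
with the coefficient evaluated at $x=0$. This shift vanishes as $N\to\infty$. By contrast, the approximate Eq.~(38) of Ref.~\cite{Barbosa2026} tends to $M/\sqrt{1+\Lambda^2}$ instead of $M$. It drops a term $\lambda^2\eps^4$ while keeping $\lambda^2M^2\eps^2$, and the two cancel at the threshold.

To test solvability by radicals, take $M=s=v=1$, $\lambda=1/2$, $\delta_t^2=2$, $\chi=17/4$ and $N=0$, which is in regime (i). Here $\mu^2=(1+\eps)/[b^2(1-\eps)]$ and $\gamma^2=\frac{17}{4}-2/b^2$. Multiplying $(\mu-\frac12)^2=\gamma^2$ by $b^2(1-\eps)$ gives
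\begin{equation}
-1+3\eps+\eps^2-\eps^3=\sqrt{(1-\eps^2/4)(1-\eps^2)}.
\end{equation}
After squaring and removing a factor $\eps$, the level is a root of
\begin{equation}
p_5=4\eps^5-8\eps^4-21\eps^3+32\eps^2+33\eps-24.
\end{equation}
Its reductions are
\begin{align}
p_5&\equiv\eps^2(\eps^3+\eps^2+2)\pmod 3,\\
p_5&\equiv-(\eps+2)(\eps^4+\eps^3-\eps^2+2)\pmod 5,
\end{align}
where the cubic and the quartic are irreducible over $\mathbb F_3$ and $\mathbb F_5$ respectively.

Since $9\nmid24$, Hensel's lemma and Eisenstein's criterion show that $p_5$ has irreducible factors of degrees $2$ and $3$ over the $3$-adic numbers. The reduction modulo $5$ allows only degrees $1$ and $4$ for a rational factorization. Hence $p_5$ is irreducible over $\mathbb Q$. The $3$-adic cubic factor also shows that the order of its Galois group is divisible by $3$. A solvable transitive group of degree five has order dividing $20$ \cite{Cox}, so this group is not solvable. Together with the example of Sec.~\ref{sec:I}, this proves our last statement.

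\begin{result}\label{r:radicals}
Neither in Case I nor in Case II is there a formula in radicals that gives the ground-state energy for all values of $M$, $\lambda$, the couplings and the defect parameters.
\end{result}

\section{Discussion and conclusions}\label{sec:end}

We have solved the Coulomb bound-state problem of Ref.~\cite{Barbosa2026} for arbitrary rainbow functions and couplings. Each level is an explicit curve in the plane of energy and rainbow parameter. For the two standard deformations the energy is also given by a convergent series in an explicit range, and it cannot in general be written in radicals. For monotone rainbow functions, the identities \eqref{de}--\eqref{db} fix the number of particle levels and show that the deformation lowers them.

A lower energy does not always mean stronger binding. In Case I, with an attractive scalar coupling and subcritical vector couplings, the continuum descends faster than the levels. When the scalar and vector couplings compete, the deformation can create or destroy a whole Rydberg series. In Case II the binding grows until the series changes character or terminates.

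Two limitations remain. We have kept the regular boundary condition at the origin, so energies with imaginary $\gamma$ require a model of the defect core. Also, some levels are given by Result~\ref{r:exact} but are not counted here. These are the levels whose charge does not have the sign of their energy, and the negative levels of Case I outside the assumptions of Result~\ref{r:I}(iii). The example in Sec.~\ref{sec:I} shows that the number of nodes need not label such levels uniquely.

\begin{thebibliography}{99}
\bibitem{Vilenkin} A. Vilenkin, Phys. Rev. D \textbf{23}, 852 (1981).
\bibitem{Barriola} M. Barriola and A. Vilenkin, Phys. Rev. Lett. \textbf{63}, 341 (1989).
\bibitem{Oliveira} A. L. Cavalcanti de Oliveira and E. R. Bezerra de Mello, arXiv:hep-th/0603036.
\bibitem{Neto} F. A. Cruz Neto, F. M. da Silva, L. C. N. Santos and L. B. Castro, Eur. Phys. J. Plus \textbf{135}, 25 (2020).
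\bibitem{Barbosa2025} L. G. Barbosa, L. C. N. Santos, J. V. Zamperlini and F. M. da Silva, \emph{Bound and scattering states in a spacetime with dual topological defects: cosmic string and global monopole}, arXiv:2504.07075.
\bibitem{Magueijo} J. Magueijo and L. Smolin, Class. Quantum Grav. \textbf{21}, 1725 (2004).
\bibitem{Formanek} J. Form\'anek, R. J. Lombard and J. Mare\v s, \emph{Wave equations with energy dependent potentials}, arXiv:quant-ph/0309157.
\bibitem{Santos2020} L. C. N. Santos, C. E. Mota, C. C. Barros Jr., L. B. Castro and V. B. Bezerra, Ann. Phys. \textbf{421}, 168276 (2020), arXiv:1912.10923.
\bibitem{Mustafa} O. Mustafa, Phys. Lett. B \textbf{839}, 137793 (2023), arXiv:2301.12370.
\bibitem{Barbosa2026} L. G. Barbosa, J. V. Zamperlini and L. C. N. Santos, \emph{Scalar bosons with Coulomb potentials in a space with dual topological defects in rainbow gravity}, arXiv:2602.23519.
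\bibitem{HallAliyu} R. L. Hall and M. D. S. Aliyu, \emph{Comparison theorems for the Klein--Gordon equation in $d$ dimensions}, arXiv:0811.1222.
\bibitem{HallHarb} R. L. Hall and H. Harb, \emph{General comparison theorems for the Klein--Gordon equation in $d$ dimensions}, arXiv:1906.08762.
\bibitem{Eschwe} D. Eschw\'e and M. Langer, Integr. Equ. Oper. Theory \textbf{49}, 287 (2004).
\bibitem{Langer} M. Langer and C. Tretter, J. Math. Phys. \textbf{47}, 103506 (2006).
\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Sec. 7.32.
\bibitem{Weidmann} J. Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics 1258 (Springer, 1987).
\bibitem{Murty} M. Ram Murty, Amer. Math. Monthly \textbf{109}, 452 (2002).
\bibitem{Cox} D. A. Cox, \emph{Galois Theory}, 2nd ed. (Wiley, 2012), Sec. 14.1.
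\bibitem{Case} K. M. Case, Phys. Rev. \textbf{80}, 797 (1950).
\end{thebibliography}

\end{document}
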